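\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\spine}{\mathrm{spine}}

\begin{document}

\title{Encoding Minimum and Top-$k$ Queries over Arbitrary Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study encodings of range minimum and range top-$k$ queries when the ranges form an \emph{arbitrary} family of subsets of $n$ positions. We give a single encoding and a combinatorial formula that match the \emph{effective entropy} $E$ within a factor $1+o(1)$ whenever $E=\omega(n)$, and that characterize the families with $E=O(n)$. For example, minimum queries over the square subarrays of a square array with $n$ cells have effective entropy $(1+o(1))\,n\lg\lg n$. We then show that the effective entropy also governs the cost of \emph{constructing} an encoding. For every family and every $k$, a deterministic algorithm does so with $O(E+n\lg\lg n)$ comparisons, and with an asymptotically optimal $(1+o(1))E$ comparisons when $E=\omega(n\lg\lg n)$. This result holds more generally for finding the greedy vertex of any polymatroid, and extends to the expected effective entropy under any input distribution.
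\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $V$ be a set of $n$ positions holding distinct values from a total order, and let $\cR$ be a fixed family of subsets of $V$, called \emph{ranges}. A \emph{top-$k$ query} names a range $R\in\cR$ and asks for the positions of its $\min(k,|R|)$ smallest values, in increasing order of value. The case $k=1$ is the \emph{range minimum query} (RMQ). An \emph{encoding} is a bit string from which all these queries can be answered, knowing $\cR$ and $k$ but not the values. Call two inputs equivalent if they agree on every query. The \emph{effective entropy} $E$ of the problem \cite{GIKRRS16} is the binary logarithm of the number of equivalence classes, and so is the least possible length of an encoding, up to rounding.

Effective entropies have mostly been determined one family at a time. For intervals of an array, RMQs have $E=2n-O(\lg n)$, because the classes correspond to Cartesian trees \cite{FH11}. Davoodi et al.~\cite{DNRR13} bounded $E$ for $k=2$ by recording how the two \emph{inner spines} of each Cartesian tree node are merged. Grossi et al.~\cite{GINRS17} obtained $\Theta(n\lg k)$ for $k\ge2$, and Gawrychowski and Nicholson~\cite{GN15} found the leading constant for all $k=o(n)$. For RMQs over the rectangles of an array with $n$ cells and $2\le r\le\sqrt n$ rows, a sequence of papers established $E=\Theta(n\lg r)$ \cite{DLW14,BDR12,BBD13}. When all ranges are pairs, the classes are the acyclic orientations of a graph, whose number is determined by the degrees up to a factor $2^{O(n)}$ \cite{KS96}. For an arbitrary family of $m$ ranges there is Fredman's bound $\lg\binom{m+n-1}{n-1}$ for RMQs \cite{GYY80}, but it can be far from the truth: for intervals it is $\Theta(n\lg n)$.

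Our first contribution is a formula that applies to every family and every $k$. We extend inner spines to arbitrary ranges, and define
$$\Lambda~=~\max\ \sum_{x\in V}\lg\bigl(1+|\spine(x)|\bigr),$$
where the maximum is over all inputs. We show that the \emph{lengths} of the spines of a suitable equivalent input form an encoding, and that
$$|E-\Lambda|~\le~2n\lg(1+\Lambda/n)+n.$$
Thus one need not count classes: it is enough to find out how long the spines of a single input can be. As applications, square queries in a square array have $E=(1+o(1))\,n\lg\lg n$, which lies strictly between the bounds for intervals and for rectangles. On planar point sets in general position, halfplane top-$k$ queries need at most $n\lg k+O(n)$ bits, whereas disk RMQs may need $(1-o(1))\,n\lg n$.

Our second and main contribution concerns construction. A comparison algorithm that builds an encoding must identify the class of its input, so it needs at least $E$ comparisons in the worst case. We ask whether this many are about enough. Fredman~\cite{Fre76} proved such a statement for sorting: an input known to be one of $2^E$ permutations can be sorted with $E+2n$ comparisons. In our setting all $n!$ permutations are possible, and the algorithm has to avoid learning the part of the order that does not affect the class. Goddard et al.~\cite{GKKS93} find the minima of $m$ arbitrary ranges with $O(n\lg(2+m/n))$ expected comparisons. This is optimal for the worst family of $m\le n^2$ ranges, but is no better than sorting once $m\ge n^{1+\Omega(1)}$. Berendsohn~\cite{Ber26} recently gave algorithms for Cartesian trees and path minima on a tree that are optimal for each fixed tree. We know of no published result that relates comparisons to the effective entropy of an arbitrary fixed family, even with randomization.

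We show that, for every family and every $k$,
$$E+O\!\left(\frac{E}{\lg\lg n}+\sqrt{E\,n\lg\lg n}+n\lg\lg n\right)$$
comparisons suffice deterministically. Hence $\Lambda$, the size of an optimal encoding, and the number of comparisons needed to build it are asymptotically equal as soon as one of them is $\omega(n\lg\lg n)$. The proof uses only that the classes are the greedy vectors of a submodular function. It therefore also covers unsorted top-$k$ queries, simultaneous minimum and maximum queries, and Cartesian trees of arbitrary graphs.

These results concern bits and comparisons. We do not bound the query time, or the computation performed between comparisons. Also, when $E=o(n\lg\lg n)$ our comparison bound may exceed the optimum by a factor of up to $O(\lg\lg n)$.

\subsection{Preliminaries}
\label{sec:prelim}

An input is a total order $<$ on $V$. A function $f:2^V\to\mathbb{R}$ is \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$; we always assume $f(\emptyset)=0$. The \emph{greedy vector} of an input is
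$$g(x)~=~f(\{y:y\le x\})-f(\{y:y<x\}),\qquad x\in V.$$
These vectors are the vertices of the base polytope of $f$ \cite{Edm70}. The partitions of the permutations that they induce are called submodular rank tests by Morton et al.~\cite{MPSSW09}.

Top-$k$ queries are a special case. Let $\cR=\{R_1,\ldots,R_m\}$, and put
\begin{equation}
\label{eq:f}
f(S)=\sum_{r=1}^m (k+1)^r\,\varphi(|S\cap R_r|),\qquad
\varphi(j)=\sum_{i=1}^{j}\max(k+1-i,0).
\end{equation}
This function is submodular because $\varphi$ is concave. In base $k+1$, digit $r$ of $g(x)$ is $k+1-i$ if $x$ is the $i$th smallest element of $R_r$ with $i\le k$, and is $0$ otherwise. So two inputs are equivalent exactly when they have the same greedy vector.

Write $g(S)=\sum_{x\in S}g(x)$, and call $S$ \emph{tight} if $g(S)=f(S)$. An \emph{ideal} of a partial order is a downward closed set. We use two classical facts.

\begin{lem}[\cite{Edm70,Fuj05}]
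\label{lem:poset}
Let $g$ be a greedy vector of a submodular function $f$. Then $g(S)\le f(S)$ for all $S$, and the tight sets are the ideals of a partial order $\prec_g$ on $V$. The inputs with greedy vector $g$ are the linear extensions of $\prec_g$.
\end{lem}
\begin{proof}
The inequality is Edmonds' theorem. Together with submodularity it shows that the tight sets are closed under union and intersection. Let $x\prec_g y$ if $x\ne y$ and $x$ belongs to the smallest tight set containing $y$. This relation is antisymmetric, since all prefixes of an input with vector $g$ are tight. It is transitive, and its ideals are the tight sets, by closure. Finally, an input has vector $g$ if and only if all its prefixes are tight.
\end{proof}

\begin{lem}[Fredman, see \cite{GYY80}]
\label{lem:fredman}
For $m$ fixed nonempty subsets of an $n$-element set, the tuple of their minima takes at most $\binom{m+n-1}{n-1}\le2^{m+n}$ values over all total orders. The same holds for maxima.
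\end{lem}

\section{Representation Based on Spine Lengths}
\label{sec:spines}

Fix $\cR$, $k$ and an input. We define $\spine(x)$ to be the set of all $y>x$ such that some range contains $x$, $y$, and at most $k-1$ further elements smaller than $y$. Such a range is a \emph{witness} for the \emph{spine pair} $(x,y)$. For intervals and $k=1$, $\spine(x)$ is the union of the left and right inner spines of $x$ in the Cartesian tree \cite{DNRR13}. Recall that $\Lambda$ is the maximum of $\sum_x\lg(1+|\spine(x)|)$ over all inputs.

\subsection{The Encoding}

The proof of Lemma~\ref{lem:fredman} records, for each element, the number of ranges in which it is the minimum. We replace that number by the spine length. Spine lengths can differ between equivalent inputs, so we first choose a representative of each class.

Fix an indexing of $V$, and let $f$ be as in~(\ref{eq:f}). The \emph{canonical input} of a greedy vector $g$ is listed from largest to smallest as follows. Start with $U=V$, and repeatedly remove from $U$ the element of least index among those that are $\prec_g$-maximal in $U$. By Lemma~\ref{lem:poset}, this input has greedy vector $g$. The encoding of $g$ is the list of the numbers $c(x)=|\spine(x)|$ in the canonical input.

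\begin{lem}
\label{lem:decode}
The numbers $c(x)$, $x\in V$, determine the canonical input, and hence the answers to all queries.
\end{lem}
\begin{proof}
We replay the removals. Suppose that the removals leading to the current set $U$ are known. When an element $y$ is removed, the elements smaller than $y$ are exactly those that remain. We can therefore tell which spines contain $y$. In particular we know $c_U(x)=|\spine(x)\setminus U|$ for each $x\in U$. It suffices to prove that $x$ is $\prec_g$-maximal in $U$ if and only if $c_U(x)=c(x)$, as this identifies the next removal.

Let $d_U(x)=f(U)-f(U\setminus\{x\})$. The set $U$ is an ideal, so it is tight. Thus $x$ is maximal in $U$ if and only if $U\setminus\{x\}$ is tight, that is, $d_U(x)=g(x)$.

Now consider the removal of some $y\ne x$. Only ranges containing both $x$ and $y$ change their contribution to $d_U(x)$. If such a range $R_r$ has $j$ further elements in $U$, its contribution goes from $(k+1)^r\max(k-1-j,0)$ to $(k+1)^r\max(k-j,0)$. So $d_U(x)$ never decreases, and it increases exactly when $y\in\spine(x)$. Just before $x$ itself is removed it equals $g(x)$. Hence $d_U(x)=g(x)$ if and only if all of $\spine(x)$ has already been removed.
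\end{proof}

\begin{cor}
\label{cor:pairs}
If no input has more than $B$ spine pairs, then $E\le\lg\binom{B+n}{n}\le n\lg(1+B/n)+n\lg e$.
\end{cor}
\begin{proof}
The encoding consists of $n$ nonnegative integers with sum at most $B$.
\end{proof}

\subsection{Lower Bound on Effective Entropy}

We next show that most elements can be moved along their spines independently, with every combination of moves giving a different class.

\begin{lem}
\label{lem:lower}
For every $0<p\le1$ we have $E\ge(1-p)(\Lambda-n\lg(1/p))$.
\end{lem}
\begin{proof}
Take an input attaining $\Lambda$; all spines below refer to it. Let $Y\subseteq V$. We keep the elements of $Y$ in place. Each $x\notin Y$ either stays in place or moves up to just above one element of $\spine(x)\cap Y$. Elements that move to the same place are ordered by index.

Let $x\notin Y$ and $y\in\spine(x)\cap Y$, with witness $R$. Since $y$ stays and elements only move up, $R$ still has at most $k-1$ elements other than $x$ below $y$. The smaller of $x$ and $y$ is therefore among the $k$ smallest elements of $R$, and the answer to $R$ tells which one it is. So the answers reveal how many elements of $\spine(x)\cap Y$ now lie below $x$, and this identifies the move of $x$. It follows that
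$$E~\ge~\sum_{x\notin Y}\lg\bigl(1+|\spine(x)\cap Y|\bigr).$$

Put each element in $Y$ independently with probability $p$. A binomial variable $X$ with parameters $s$ and $p$ satisfies $\mathbb{E}[1/(1+X)]\le1/(p(s+1))$. By Jensen's inequality, $\mathbb{E}[\lg(1+X)]\ge\lg(s+1)-\lg(1/p)$. The event $x\notin Y$ is independent of $\spine(x)\cap Y$, so taking expectations proves the lemma.
\end{proof}

\begin{theorem}
\label{thm:entropy}
For every family of ranges on $n$ positions and every $k\ge1$, the effective entropy of top-$k$ queries satisfies
$$\Lambda-n\lg(1+\Lambda/n)-n~\le~E~\le~\Lambda+2n\lg(1+\Lambda/n)+n.$$
In particular, $E=O(n)$ if and only if $\Lambda=O(n)$, and $E=(1+o(1))\Lambda$ if either is $\omega(n)$.
\end{theorem}
\begin{proof}
For the lower bound use Lemma~\ref{lem:lower} with $p=n/(n+\Lambda)$. For the upper bound write each $z=1+c(x)$ in Elias' $\delta$-code \cite{Eli75}, which takes at most $\lg z+2\lg(1+\lg z)+1$ bits, and use concavity to sum the middle terms.
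\end{proof}

\section{Effective Entropy of Square and Geometric Queries}
\label{sec:examples}

Known upper bounds follow quickly from Corollary~\ref{cor:pairs}. For intervals, $(x,y)$ is a spine pair only if $x$ is one of the $k$ nearest smaller elements on one side of $y$. Thus $B\le2kn$, which gives the $O(n\lg k)$ bound of \cite{GINRS17}. For RMQs over rectangles in an array with $r$ rows, each $y$ is paired with at most two smaller elements of each row, namely the nearest ones on either side of its column. Thus $B\le2rn$, which gives the $O(n\lg r)$ bound of \cite{BBD13}. We now turn to other families.

\subsection{Square Queries}

\begin{theorem}
\label{thm:squares}
The effective entropy of RMQs over the square subarrays of an $m\times m$ array, with $n=m^2$, is at least $n\lg\lg n-O(n\lg\lg\lg n)$ and at most $n\lg\lg n+O(n)$.
\end{theorem}
\begin{proof}
Let $(x,y)$ be a spine pair at $L_\infty$ distance $d$, with $2^j\le d<2^{j+1}$. Shrink its witness to a square $Q$ that has $x$ and $y$ on opposite sides. Label the pair with $j$, the side of $Q$ that holds $y$ (four choices), the end of that side nearest to $y$ (two choices), and the cell at that end ($n$ choices).

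Suppose that distinct pairs $(x,y)$ and $(x',y')$, with squares $Q$ and $Q'$, have the same label. The squares extend in the same directions from a common corner, so they are nested. Both $y$ and $y'$ lie on the labelled side at distance less than $2^j$ from that corner, so both lie in $Q\cap Q'$. If $y\ne y'$, say $y<y'$, then $Q'$ is not a witness, since it contains $y\ne x'$. If $y=y'$, the larger square contains both $x$ and $x'$ and is not a witness. The labels are therefore distinct, and there are $O(n\lg n)$ spine pairs. This bounds both $E$ and $\Lambda$ by $n\lg\lg n+O(n)$.

For the lower bound we assign values in increasing order. Let $D=\lceil\lg m/(\lg\lg m)^3\rceil$. Consider a $6a\times6a$ block with no assigned cell, where $D$ divides $a$, and give its cells coordinates (column, row) starting from $1$. For $j=1,\ldots,a/D$, first assign the cells $(i,a+j-i)$, $1\le i\le a$, which we call \emph{band cells}. Then assign the next $D$ cells of the sequence
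$$(4a,2a),\ (4a-1,2a),\ \ldots,\ (3a+1,2a).$$
Let $x$ be a band cell of step $j$, and let $y$ be one of these $D$ cells. The square with lower left corner $x$ and right side in the column of $y$ lies in the block and contains $y$. It contains no other band cell of steps $1,\ldots,j$, and no earlier cell of the sequence. So every band cell has a spine of length at least $D$. The band cells make up a fraction $1/(36D)$ of the block.

Let $J$ be the largest integer with $6D^{2J}\le\sqrt m$. Tile the array with blocks having $a=D^{2J}$, leaving out $O(n/\sqrt m)$ cells. After treating a block as above, cut it into $D^2\times D^2$ equal sub-blocks, and recurse on those without assigned cells, for $J$ levels in all. The remaining cells are assigned last.

A discarded sub-block either consists of band cells, or meets the boundary of the band or the row segment. Only $O(D^2)$ of the $D^4$ sub-blocks are of the second kind. Hence the discarded cells outside the band number $O(1/D)$ times the band cells. The fraction of the array that survives all levels is at most $(1-1/(36D))^J=O(1/D)$, because $J/D=\Omega((\lg\lg m)^2)$. So all but $O(n/D)$ cells are band cells, and
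$$\Lambda~\ge~(1-O(1/D))\,n\lg D~=~n\lg\lg n-O(n\lg\lg\lg n).$$
Theorem~\ref{thm:entropy} completes the proof.
\end{proof}

\subsection{Halfplanes and Disks}

Here $V$ is a set of points in the plane. The points are known to the decoder, and only their values are encoded.

\begin{theorem}
\label{thm:plane}
For any $n$ points in general position, top-$k$ queries over halfplanes have $E\le n\lg k+O(n)$. There are sets of $n$ points on which RMQs over disks have $E=n\lg n-O(n\lg\lg n)$.
\end{theorem}
\begin{proof}
For halfplanes, first let $k=1$. Fix $y$, and let $S$ be the set of points with smaller values. In a spine pair $(x,y)$, the point $x$ is a vertex of the convex hull of $S$. If $y$ is inside that hull, it lies in a triangle of points of $S$. Every halfplane containing $y$ contains a corner of the triangle, so there are at most three choices of $x$. If $y$ is outside, then $x$ is one of the two neighbours of $y$ on the hull of $S\cup\{y\}$, or else $x$ ceases to be a hull vertex, which happens to it only once. So there are at most $4n$ spine pairs.

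For general $k$ we use the sampling argument of Clarkson and Shor~\cite{CS89}. Keep each point with probability $1/k$. A spine pair becomes a spine pair of the sample, for minimum queries, with probability at least $k^{-2}(1-1/k)^{k-1}\ge1/(ek^2)$. The sample has at most $4n/k$ such pairs in expectation. Thus $B\le4ekn$, and Corollary~\ref{cor:pairs} applies.

For disks, put $\lceil n/\lg n\rceil$ points on the vertical axis at heights greater than $1$, with values increasing downwards. Put the other points on the horizontal axis, in $(0,1]$, and give them the smallest values. The circle through $y=(0,h)$ that is tangent to the horizontal axis at $x=(\xi,0)$ meets the vertical axis at heights $h$ and $\xi^2/h<h$. Its closed disk is therefore a witness for $(x,y)$. This gives $\Lambda=n\lg n-O(n\lg\lg n)$, and Theorem~\ref{thm:entropy} applies.
\end{proof}

\section{Comparison Complexity of Encodings}
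\label{sec:comparisons}

In this section $f$ is any submodular function, known in advance. The task is to find the greedy vector of an unknown input by comparing elements. Let $\lambda=\lceil\lg\lg n\rceil$.

\begin{theorem}
\label{thm:main}
Let $f$ be a submodular function on $n\ge4$ elements, let $\mu$ be a probability distribution on its greedy vectors, and let $0<\varepsilon\le1$. There is a deterministic algorithm that finds the greedy vector $g$ of any input with at most
$$H+O\bigl((\varepsilon+1/\lambda)H+n\lambda/\varepsilon\bigr)$$
comparisons, where $H=\lg(1/\mu(g))$. The implied constant is absolute.
\end{theorem}

The algorithm resembles quicksort. It splits the elements around pivots, and sets a group aside once the group is small and no longer interacts with the rest. Done directly, this may compare an element with a pivot at each of $\lg n$ levels. We instead try to send the element straight to the level where it is set aside. We will see that, given $g$, these destinations can be described in $O(\lambda)$ bits each. The algorithm does not know the description, but a weighted search over all descriptions costs little more than the length of the correct one.

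We may assume that $n$ exceeds a suitable absolute constant, since otherwise we sort. We may also assume $\varepsilon\ge1/\lambda$, since the bound for $\varepsilon=1/\lambda$ implies the bound for smaller $\varepsilon$. We write $\prec$ for the partial order $\prec_g$ of the actual input.

\subsection{Pieces}

The \emph{components} of a set $C\subseteq V$ are the connected components of the graph on $C$ that joins every two $\prec$-comparable elements. A \emph{piece} is a pair $(L,C)$ of disjoint sets such that $L$ and $L\cup C$ are ideals of $\prec$. Its size is $|C|$, and we often refer to it as $C$. The algorithm starts with the piece $(\emptyset,V)$. Although it does not know $\prec$, it can find the components of any piece it holds.

\begin{lem}
\label{lem:pieces}
Let $(L,C)$ be a piece.
\begin{enumerate}
\item If $C$ is split into $C^-$ and $C^+$, with every element of $C^-$ smaller than every element of $C^+$, then $(L,C^-)$ and $(L\cup C^-,C^+)$ are pieces.
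\item The components of $C$ are determined by $f$, $L$ and $C$, and $(L,D)$ is a piece for every component $D$.
\item Given $L$, the sorted order of $C$ determines $g(x)$ for all $x\in C$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds because the input extends $\prec$. For the second, a set $D\subseteq C$ is a union of components if and only if both $L\cup D$ and $L\cup(C\setminus D)$ are ideals, that is, tight. Their $g$-values add up to $g(L)+g(L\cup C)=f(L)+f(L\cup C)$. Since $g\le f$, both are tight if and only if
$$f(L\cup D)+f(L\cup(C\setminus D))~=~f(L)+f(L\cup C),$$
and this condition does not involve $g$. For the third claim, repeated use of the first splits a sorted $C$ into pieces $(L',\{x\})$, and for these $g(x)=f(L'\cup\{x\})-f(L')$.
\end{proof}

\subsection{Searching with Predictors}
\label{sec:search}

A sorted list of \emph{pivots} $p_1<\cdots<p_{q-1}$ divides the elements into $q$ \emph{gaps}, with each pivot belonging to the gap on its left. A \emph{search} for an element $x$ in such a list returns an interval of gaps that contains $x$. It need not narrow this interval to a single gap.

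A \emph{predictor} is a rule that names an interval of gaps at the start of every search, as a function of the run so far. The \emph{boundaries} of that interval are the at most two pivots separating it from the other gaps. Before the run we fix a countable set of predictors with nonnegative weights of total at most $1$. The weights are carried from each search to the next. The following procedure combines Fredman's weighted search~\cite{Fre76} with a multiplicative update in the style of Littlestone and Warmuth~\cite{LW94}.

\paragraph{Search with parameter $\tau$.}
We maintain an interval $I$ of gaps known to contain $x$, initially the whole list. A pivot is \emph{inside} $I$ if it separates two gaps of $I$. A predictor is \emph{refuted} if its interval is disjoint from $I$, \emph{satisfied} if its interval contains $I$, and \emph{open} otherwise. Thus it is open exactly when one of its boundaries is inside $I$.
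\begin{enumerate}
\item While the open predictors have more than $2^{-\tau}$ times the weight of the unrefuted predictors, do the following. Give each pivot inside $I$ the total weight of the predictors having it as a boundary. Compare $x$ with a weighted median of these pivots, and shrink $I$ accordingly.
\item Set the weights of the refuted predictors to zero, multiply those of the open predictors by $2^\tau$, and return $I$.
\end{enumerate}

A predictor is \emph{correct} for a run if, in every search, its interval contains the element searched for. Given a correct predictor, we say that a search \emph{succeeds} if the predictor ends up satisfied, and \emph{fails} if it ends up open. These notions are used only in the analysis.

\begin{lem}
\label{lem:search}
Consider a run with $P$ searches and a correct predictor of initial weight $2^{-\ell}$. Let $T_s$ and $T_f$ be the sums of the parameters of the successful and of the failed searches. Then $T_f\le\ell+P$, and the searches make at most $\ell+T_s+3P$ comparisons.
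\end{lem}
\begin{proof}
Consider one search. Let $W$ and $W'$ be the total weights before and after it, and let $A$ be the unrefuted weight when step 1 ends. The stopping rule gives $W'\le2A\le2W$.

The total weight of the pivots inside $I$ starts at no more than $2W$. It is at least halved by every comparison, and it is an upper bound on the open weight. If the search makes $s\ge1$ comparisons, the loop condition before the last one therefore gives $2^{-\tau}A<2W\cdot2^{-(s-1)}$. Hence
$$s~\le~\tau+3+\lg(W/W'),$$
and this also holds for $s=0$.

The correct predictor is never refuted, so its final weight is $2^{T_f-\ell}$. The final total weight is at least this and at most $2^P$, which proves the first claim. Summing the bound on $s$ over all searches gives at most $T_s+T_f+3P+(\ell-T_f)$ comparisons.
\end{proof}

\subsection{The Algorithm}
\label{sec:algorithm}

Let $\gamma$ be the absolute constant of Lemma~\ref{lem:describe} below, and set
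$$b=\lceil\lg n\rceil,\qquad t=\lceil4(\gamma+1)\lambda/\varepsilon\rceil,\qquad K=4bt.$$
Since $b\le2^\lambda$ and $t=O(\lambda^2)$, we have $K<4^\lambda$ for large $n$. A set is \emph{large} if it has more than $K$ elements, and \emph{small} otherwise.

Whenever the algorithm obtains a piece, it splits the piece into components using Lemma~\ref{lem:pieces}. It sorts each small component, which determines $g$ there, and never examines it again. On each large component of $V$ it starts a \emph{pass}. A pass on a large connected piece $C$ has two phases.

\paragraph{Phase 1: choosing pivots.}
Start with a new, empty list of pivots, so that there is one gap. Every gap has a \emph{bucket}, initially empty. Search for each $x\in C$ in turn, with parameter $t$. If the search returns a single gap, put $x$ in the bucket of that gap. When a bucket reaches $2b$ elements, make its $b$th smallest element a new pivot, and split it into two buckets of $b$ elements. A split takes $O(b)$ comparisons~\cite{BFPRT73}.

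\paragraph{Phase 2: distributing the elements.}
The list is now frozen, with $q$ gaps, say. Take a balanced binary tree whose leaves are the gaps and whose shape depends only on $q$. Each internal node corresponds to the pivot that separates its two subtrees. Place $C$ at the root, and treat a large connected piece $D$ at a node $v$ as follows.
\begin{itemize}
\item If $v$ is a leaf, start a new pass on $D$. We call the elements of $D$ \emph{survivors} of the current pass.
\item Otherwise let $p$ be the pivot of $v$. For each $x\in D$, check whether its latest search in this phase, if there was one, shows on which side of $p$ it lies. If not, compare $x$ with $p$, and also make a new search for $x$ in the list, with parameter $\lambda$. Then split $D$ at $p$ and split both sides into components. Sort the small components, and place the large ones at the corresponding children of $v$.
\end{itemize}

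The first $2b$ elements of Phase 1 all enter the only bucket, so $q\ge2$. From then on every bucket holds at least $b$ elements. Hence $q\le|C|/b$, and every pass started at a leaf has fewer elements than $C$. The algorithm therefore terminates, whatever the predictors are, and by Lemma~\ref{lem:pieces} it finds $g$.

\subsection{Describing a Run}

Consider a finished run, and one of its passes, on a piece $C$. For a node $v$ of its tree, let $C_v$ be the set of elements of $C$ that lie in the gaps below $v$. By induction on the depth, the pieces placed at $v$ are the large components of $C_v$. For $x\in C$, let $u(x)$ be the deepest node at which $x$ belongs to such a piece, and call that piece $D^*(x)$. Thus $x$ is a survivor exactly when $u(x)$ is a leaf. The \emph{target} of $x$ is $u(x)$ if $x$ is a survivor, and otherwise the child of $u(x)$ below which $x$ lies.

A predictor is \emph{faithful} to the run if it names the following intervals in every pass.
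\begin{itemize}
\item In Phase 1: the current gap of $x$ if $x$ is a survivor, and the whole list otherwise.
\item In Phase 2: the gaps below the target of $x$.
\end{itemize}
A faithful predictor is correct. Let $M$ be the sum of $|C|$ over all passes of the run. If $M=0$ the algorithm only sorts small sets and Theorem~\ref{thm:main} holds, so assume $M>0$.

\begin{lem}
\label{lem:describe}
There is an absolute constant $\gamma$ such that, provided $K<4^\lambda$, the predictors and their weights can be fixed in advance so that every run has a faithful predictor of initial weight at least $\mu(g)\,2^{-\gamma\lambda M}$.
\end{lem}
\begin{proof}
We first describe one pass by a \emph{record} of $O(\lambda|C|)$ bits, to be read by a decoder that knows $C$ and $g$, and hence $\prec$.

The record begins with $q$ and the final ranks of the pivots within their list, in order of creation. This takes $O(qb)=O(|C|)$ bits and determines the tree. Next, for each $x\in C$, it gives the depth $\delta(x)$ of $u(x)$ and one bit that selects a child of $u(x)$. This takes $O(\lambda|C|)$ bits. It remains to identify the nodes $u(x)$, which we cannot afford to write out. We connect the elements into large groups by doubling, as in Bor\r{u}vka's algorithm, and give one location per group.

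Note that $y\in D^*(x)$ implies $\delta(y)\ge\delta(x)$. Moreover,
\begin{equation}
\label{eq:nested}
\text{if $\delta(z)\ge\delta(x)$ and $D^*(z)$ meets $D^*(x)$, then $D^*(z)\subseteq D^*(x)$.}
\end{equation}
Indeed, $u(z)$ is then $u(x)$ or a descendant of it, so $D^*(z)$ is a connected subset of $C_{u(x)}$.

The decoder maintains a set of arcs $z\to y$, initially empty, each with $y\in D^*(z)$. Let $D(x)$ be the set of elements connected to $x$, ignoring directions, by arcs whose tails $z$ have $\delta(z)\ge\delta(x)$. The decoder can compute these sets, and $D(x)\subseteq D^*(x)$ by~(\ref{eq:nested}). Also, if $\delta(y)\ge\delta(x)$, then $D(y)$ is either contained in $D(x)$ or disjoint from it.

In one \emph{round} we add, simultaneously for all $x$ with $D(x)$ small, an arc from $x$ to an element of $D^*(x)\setminus D(x)$. To choose it, let
\begin{align*}
N^+(x)&=\{y\in C\setminus D(x): z\prec y\text{ for some }z\in D(x)\},\\
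N^-(x)&=\{y\in C\setminus D(x): y\prec z\text{ for some }z\in D(x)\}.
\end{align*}
As $D^*(x)$ is connected and large, it contains an element $y$ of one of these sets. Suppose $y\in N^+(x)$, and let $y'$ be the minimum of $N^+(x)$ in the input order. There is some $z\in D(x)$ with $z\prec y'$, so $z<y'\le y$. Both $z$ and $y$ are in $C_{u(x)}$, which is an interval of $C$ in the input order. Hence $y'\in C_{u(x)}$, and then $z\prec y'$ gives $y'\in D^*(x)$. We add the arc $x\to y'$. If instead $y\in N^-(x)$, we use the maximum of $N^-(x)$ in the same way.

The decoder knows the sets $N^+(x)$ and $N^-(x)$. A round is thus specified by one sign per element, the minima of at most $|C|$ known subsets of $C$, and the maxima of at most $|C|$ known subsets. By Lemma~\ref{lem:fredman} this takes $5|C|$ bits.

When $x\to y'$ is added, we have $\delta(y')\ge\delta(x)$ and $y'\notin D(x)$. The old sets $D(x)$ and $D(y')$ are therefore disjoint, and the new $D(x)$ contains both. After $i$ rounds, every $D(x)$ has at least $\min(2^i,K+1)$ elements, so after $2\lambda$ rounds all are large. Any two of them are nested or disjoint, so there are at most $|C|/K$ minimal ones. The record ends with the gap of the element of least index in each minimal set, which takes at most $b|C|/K\le|C|$ bits. Every $D(x)$ contains one of these elements, and $u(x)$ is the ancestor of its gap at depth $\delta(x)$.

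The record thus determines all targets and survivors. In Phase 1, the current gap of a survivor follows from its final gap and the final ranks of the pivots created so far.

We now define one predictor for each pair $(g',\sigma)$, where $g'$ is a greedy vector and $\sigma$ is a bit string. It reads $\sigma$ as the concatenated records of the passes, in the order in which they start. It takes each set $C$ from the run so far, uses $g'$ in place of $g$, and names the intervals prescribed above. If decoding is impossible, it names the whole list. Its initial weight is $\mu(g')\,4^{-|\sigma|-1}$, and these weights add up to less than $1$. This definition does not depend on the input. For any run, the true vector $g$ and the records of that run give a faithful predictor with $|\sigma|=O(\lambda M)$.
\end{proof}

\subsection{Counting the Comparisons}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
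We may assume $\mu(g)>0$. Apply Lemma~\ref{lem:search} to the faithful predictor, for which $\ell\le H+\gamma\lambda M$. Let $F_1$ and $F_2$ be the numbers of failed searches in Phases 1 and 2, and let $Z$ be the number of survivors, all summed over the passes. Then $M\le n+Z$.

A survivor whose Phase 1 search succeeds enters a bucket. A gap that contains survivors contains more than $K=4bt$ of them, while its bucket holds fewer than $2b$ elements. So at most $Z/(2t)$ of the Phase 1 searches for survivors succeed. In particular $Z\le2F_1$, and
\begin{equation}
\label{eq:M}
M~\le~n+2F_1.
\end{equation}
An element is a non-survivor in at most one pass. Hence at most $n+Z/(2t)$ Phase 1 searches succeed altogether.

In Phase 2, an element has to be classified only at proper ancestors of its target. After a successful search its side is known at all of them, so it is not searched for again in that phase. Hence at most $M$ Phase 2 searches succeed. As there are exactly $M$ Phase 1 searches, we obtain
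\begin{equation}
\label{eq:P}
P\le2M+F_2,\qquad T_s\le tn+Z/2+\lambda M\le tn+2\lambda M.
\end{equation}

The first claim of Lemma~\ref{lem:search}, together with (\ref{eq:M}), (\ref{eq:P}) and $\lambda\ge2$, gives
$$tF_1+\lambda F_2~\le~H+\gamma\lambda M+2M+F_2~\le~H+(\gamma+1)\lambda(n+2F_1)+F_2.$$
Since $t\ge4(\gamma+1)\lambda$, it follows that $tF_1+\lambda F_2\le2H+2(\gamma+1)\lambda n$. By the choice of $t$ and by~(\ref{eq:M}),
$$\lambda M=O(\varepsilon H+\lambda n)\qquad\text{and}\qquad F_2=O(H/\lambda+n).$$

By the second claim of Lemma~\ref{lem:search}, the searches make at most $\ell+T_s+3P=H+O(\lambda M+tn+F_2)$ comparisons. Splitting buckets takes $O(M)$ more. The direct comparisons with pivots in Phase 2 number one per search, so at most $M+F_2$. The small components are disjoint, and sorting them takes $O(n\lg K)=O(n\lambda)$ comparisons. The total is $H+O(\varepsilon H+H/\lambda+n\lambda/\varepsilon)$.
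\end{proof}

\begin{cor}
\label{cor:main}
Let a submodular function on $n\ge4$ elements have $2^E$ greedy vectors. The least worst-case number of comparisons that finds the greedy vector is between $E$ and
$$E+O\bigl(E/\lambda+\sqrt{En\lambda}+n\lambda\bigr).$$
In particular, these bounds hold for constructing an optimal encoding of top-$k$ queries over any family of ranges. For any fixed distribution on the inputs, they also hold for the least expected number of comparisons, with $E$ replaced by the Shannon entropy of the greedy vector.
\end{cor}
\begin{proof}
The outcomes of the comparisons form a prefix-free code that determines $g$, which gives the lower bounds. For the upper bounds, apply Theorem~\ref{thm:main} with $\mu$ uniform, or with $\mu$ the distribution of $g$. Take $\varepsilon=1$ if $E\le n\lambda$, and $\varepsilon=\sqrt{n\lambda/E}$ otherwise. Once $g$ is known, any encoding of its class can be written down with no further comparisons.
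\end{proof}

For example, by Theorem~\ref{thm:squares}, encoding square RMQs takes $\Theta(n\lg\lg n)$ comparisons. In general, if $V$ is a single component then $n-1$ comparisons are necessary, because their outcomes must imply every relation of $\prec$. Treating the components of $V$ separately, the algorithm is therefore within a factor $O(\lg\lg n)$ of optimal for every $f$.

Corollary~\ref{cor:main} does not extend to all encoding problems. The positions of $\sqrt n$ evenly spaced order statistics have effective entropy $O(\sqrt n\lg n)$. However, comparisons that identify them also place every other element between two consecutive ones, so $\Omega(n\lg n)$ comparisons are needed.

\section{Conclusions}
\label{sec:concl}

We showed that spine lengths encode minimum and top-$k$ queries over any family of ranges, and that they give the leading term of the effective entropy whenever it is superlinear. We then showed that, for every submodular function, the number of comparisons needed to find the greedy vector has the same leading term as its entropy, once that entropy is $\omega(n\lg\lg n)$.

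We have not been able to remove the additive $O(n\lg\lg n)$ term. It is open whether $O(E+n)$ comparisons suffice for every submodular function, or even for every family of ranges. It would also be interesting to know for which families the spine encoding can support fast queries. A concrete case is whether square RMQs can be answered in constant time using $O(n\lg\lg n)$ bits.

\end{document}
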